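# The quantile transform of Lévy and exchangeable-increment processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaf, Forman and Pitman proved that the quantile transform of simple random walk, and of Brownian motion, has the law of the Vervaat transform. We prove this identity for every process with exchangeable increments, including every Lévy process and Lévy bridge, with no restriction on the jumps. We then show that their quantile bijection survives in continuous time when the path has no double points. For Lévy processes with transition densities this condition is also necessary. In particular, a non-monotone strictly $\alpha$-stable process can be recovered from its quantile transform and one auxiliary time if and only if $\alpha\le 1/2$.

## 1. Introduction

### 1.1 Previous results

Let $w=(w_0,\dots,w_n)$ be a walk with $w_0=0$ and steps $x_i=w_i-w_{i-1}$. Its *quantile transform* $Q(w)$ takes the same steps in increasing lexicographic order of $(w_{i-1},i)$. Its *Vervaat transform* $V(w)$ has steps $x_{\tau+1},\dots,x_n,x_1,\dots,x_\tau$, where $\tau=\tau(w)$ is the first time of the minimum.

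Assaf, Forman and Pitman [3] proved that, for steps $\pm1$, the map $Q$ together with one auxiliary index is a bijection onto an explicit set. They deduced that $Q(w)\overset d=V(w)$ for simple random walk, and that for Brownian motion $B$,

$$\Big(\tfrac12\ell(A(t))+A(t)^+-(A(t)-B_1)^+\Big)_{0\le t\le1}\overset d=V(B).\tag{1}$$

Here $\ell$ is the density of the occupation measure and $A$ is its quantile function. This extends Jeulin's identity [7, 4]. The law of $V(B)$ is described by Lupu, Pitman and Tang [12].

Aldous, Miermont and Pitman [1] extended Jeulin's identity to continuum trees coded by exchangeable-increment bridges without negative jumps. There the levels are heights in the tree, rather than values of the coding path.

In algebraic combinatorics, Thomas and Williams [15] proved that the *sweep maps* of Armstrong, Loehr and Warrington [2] are bijective for arbitrary integer steps. Cavey [5] constructed a related measure-preserving map on finite-dimensional polytopes of continuous Dyck paths. The quantile transform is a cyclic shift of a sweep map, so [15] essentially settles the discrete problem. Section 2 explains this and gives a short proof for real steps.

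The new results are Theorems A and B below, which concern continuous time.

### 1.2 The identity in law

Let $D$ be the set of càdlàg paths $x:[0,1]\to\mathbb R$ with $x(0-)=x(0)=0$ and $x(1-)=x(1)$. Extend $x$ to $\mathbb R$ by $\bar x(t+1)=\bar x(t)+x(1)$. Put $m=\inf x$, and call $t$ a *minimum time* if $x(t)\wedge x(t-)=m$. Let $\tau(x)$ be the first minimum time, and set

$$V(x)(t)=\begin{cases}0,&t<0,\\ \bar x(\tau+t)-m,&0\le t<1,\\ x(1),&t\ge1.\end{cases}$$

This function may jump at $0$ or $1$. Undoing the cyclic shift recovers $x$ from $(V(x),1-\tau(x))$.

By Kallenberg's theorem [8], the stochastically continuous processes on $[0,1]$ with exchangeable increments (*EI processes*), started at $0$, are those of the form

$$X_t=\gamma t+\sigma b_t+\sum_i\beta_i\big(\mathbf 1\{U_i\le t\}-t\big).\tag{2}$$

Here $b$ is a Brownian bridge and the $U_i$ are i.i.d. uniform on $[0,1]$. The parameters $(\gamma,\sigma,\beta)$ may be random, with $\sigma\ge0$ and $\sum\beta_i^2<\infty$. These three ingredients are independent.

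Define

$$F(a)=\int_0^1\mathbf 1\{X_s\le a\}\,ds,\qquad A(t)=\inf\{a:F(a)>t\},\qquad J(a)=\int_0^1\mathbf 1\{X_{s-}\le a\}\,dX_s,$$

with $J(-\infty)=0$ and $J(+\infty)=X_1$.

**Theorem A.** *Let $X$ be an EI process whose path is almost surely not a step function. Then $F$ is continuous and $J$ has a càdlàg modification. Using this modification, put*

$$Q=J\circ A,\qquad K=F(X_1).$$

*Then*

$$(Q,K)\overset d=\big(V(X),\,1-\tau(X)\big).$$

*More precisely, there is a Borel map $S:D\to D$ such that $S(X)\overset d=X$ and $(Q,K)=\big(V(S(X)),1-\tau(S(X))\big)$ almost surely.*

For step processes, such as compound Poisson processes, the identity holds once ties are broken by time (Remark 4). So all EI processes are covered.

To see that Theorem A extends (1), define the overshoot of level $a$ by a jump from $p$ to $e$:

$$\theta(p,e;a)=(e-a)^+\mathbf 1\{p\le a\}+(a-e)^+\mathbf 1\{a<p\}.$$

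The semimartingale local times $L^a$ at time $1$ satisfy $L^a\,da=\sigma^2\,dF(a)$. The Meyer–Tanaka formula [13, §IV.7] and Fubini's theorem therefore give, almost surely for almost every $a$,

$$J(a)=a^+-(a-X_1)^++\frac{\sigma^2}{2}\frac{dF}{da}(a)+\sum_{s\le1}\theta(X_{s-},X_s;a).\tag{3}$$

Thus in the presence of jumps, the total overshoot is added to the local time term in (1).

The proof also identifies the jumps of $S(X)$. For a Lévy process as in Theorem A, with Lévy measure $\nu$, it shows that the points

$$\big((F(X_{s-})-F(X_1))\bmod 1,\ \Delta X_s\big),\qquad \Delta X_s\neq0,$$

form a Poisson process of intensity $dt\,\nu(dz)$.

### 1.3 The bijection

Call $X$ *recoverable* if it is almost surely a Borel function of $(Q,K)$. Equivalently, the measure-preserving map $S$ is invertible modulo null sets. A *double point* is an element of $\{X_{s-},X_s\}\cap\{X_{t-},X_t\}$ with $s\ne t$ in $[0,1]$.

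**Theorem B.**

*(i) An EI process that almost surely has no double points is recoverable.*

*(ii) Let $X$ be a Lévy process with $\mathbb E e^{i\xi X_t}=e^{-t\Psi(\xi)}$, such that $X_t$ has a density for every $t>0$. The following are equivalent:*

- *(a) $X$ is recoverable.*
- *(b) $X$ almost surely has no double points.*
- *(c) $X$ is monotone, or $\int_{\mathbb R}|1+\Psi(\xi)|^{-2}\,d\xi=\infty$.*

A strictly $\alpha$-stable process has $|\Psi(\xi)|=c|\xi|^\alpha$, which gives the threshold $\alpha=1/2$. The driftless variance gamma process is recoverable, and Brownian motion is not.

## 2. Walks with real steps

Let $y_1,\dots,y_n$ be the steps of $Q(w)$, and put

$$K(w)=\#\{0\le i<n:w_i\le w_n\}.$$

Let $S(w)$ be the walk with steps $y_{K+1},\dots,y_n,y_1,\dots,y_K$. For integer steps, this is the sweep map of [2] applied to the reversed word $x_n\cdots x_1$. In that case the bijectivity below is the theorem of Thomas and Williams [15].

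**Proposition 1.** *For every real walk,*

$$(Q(w),K(w))=\big(V(S(w)),\,n-\tau(S(w))\big).$$

*The map $S$ permutes the walks with any given multiset of steps. Consequently, if the steps are exchangeable, then $S(w)\overset d=w$ and $(Q(w),K(w))\overset d=(V(w),n-\tau(w))$.*

*Proof.* Close the walk with a final step $x_{n+1}=-w_n$. Call a set of steps *balanced* if equally many of its members enter and leave each level. Call it *final* if, with any step, it contains all later steps leaving the same level. We use the following fact.

$(*)$ *A nonempty balanced final set contains the closing step.*

Indeed, let step $i$ be its latest member. By balance, some member leaves level $w_i$. If $i\le n$, finality then puts step $i+1$ in the set, a contradiction.

Sort all $n+1$ steps by starting level, breaking ties by time. Call them $z_0,\dots,z_n$, with starting levels $a_0\le\dots\le a_n$. Then $z$ is $y$ with the closing step inserted at index $K$. Since the walk is closed, the vector $a+z$ is a rearrangement of $a$.

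Write $v=Q(w)$. For $j\le K$ we have $v_j=\sum_{i<j}z_i\ge0$, because $a_0,\dots,a_{j-1}$ are the $j$ smallest entries of $a$. Similarly, for $K\le j<n$ we have $v_n-v_j=\sum_{i>j}z_i\le0$. Equality in the latter would make the final set $\{j+1,\dots,n\}$ balanced, contrary to $(*)$. Hence

$$v_j\ge0\quad(j\le K),\qquad v_j>v_n\quad(K\le j<n).$$

These inequalities say exactly that $S(w)$ first attains its minimum at time $n-K$. This proves the first assertion.

Now suppose $S(w)=S(\tilde w)$. By the first assertion, the two walks have the same $z$ and $K$. Their sorted levels satisfy $a_K=\tilde a_K=w_n$.

Put $c=a+z$ and $\tilde c=\tilde a+z$. Then $\|c\|_2=\|a\|_2$, $\|\tilde c\|_2=\|\tilde a\|_2$ and $c-\tilde c=a-\tilde a$. It follows that

$$\langle c,\tilde c\rangle=\langle a,\tilde a\rangle.$$

By the rearrangement inequality, this is the largest possible inner product of rearrangements of $a$ and $\tilde a$. So no pair $i,j$ has $c_i<c_j$ and $\tilde c_i>\tilde c_j$, since a transposition would increase it. There is therefore a single permutation $\pi$ with $(c_i,\tilde c_i)=(a_{\pi(i)},\tilde a_{\pi(i)})$ for all $i$.

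The vector $d=a-\tilde a$ satisfies $d_{\pi(i)}=d_i$. The set of indices where $d$ is maximal is thus $\pi$-invariant, hence balanced for $\tilde w$. It is also final for $\tilde w$, because $d$ is nondecreasing on every block where $\tilde a$ is constant. By $(*)$, $\max d=d_K=0$. By symmetry, $a=\tilde a$.

The pair $(a,z)$ determines the walk: start at $0$, and always take the first unused step leaving the current level. So $S$ is injective, and hence bijective on each finite set of rearrangements. An exchangeable law is conditionally uniform on these sets, which gives the last assertion. ∎

## 3. Proof of Theorem A

Identify an $n$-step walk with the path $t\mapsto w_{\lfloor nt\rfloor}$ on $[0,1]$. Extend its quantile transform by constants outside $[0,1]$. For such a walk, put

$$F_n(a)=\frac1n\#\{0\le i<n:w_i\le a\},\qquad J_n(a)=\sum_{i=1}^n x_i\mathbf 1\{w_{i-1}\le a\}=Q(w)(F_n(a)).$$

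Let $X^n$ be the walk $(X_{i/n})_{0\le i\le n}$. Paths converge in Skorokhod's $J_1$ topology, so $X^n\to X$ almost surely.

We first record some standard facts; compare Knight [10] for (a) and (c).

**Lemma 2.** *Let $X$ be as in Theorem A.*

*(a) $F$ is almost surely continuous. For each fixed $a$, almost surely no jump starts at level $a$.*

*(b) $X$ is a semimartingale with $[X]^c_t=\sigma^2t$. For each $a$, the sums $J_n(a)$ formed from $X^n$ converge in probability to $J(a)$.*

*(c) $X$ almost surely has a unique minimum time.*

*Proof.* Condition on the parameters in (2).

(a) Suppose $\sigma>0$ or infinitely many $\beta_i$ are nonzero. Then $X_t-X_s$ has no atoms for $0<t-s<1$. When $\sigma=0$, this follows from Lévy's theorem that a convergent sum of independent discrete variables has no atom if the product of their largest atoms is zero. So $\iint\mathbf 1\{X_s=X_t\}\,ds\,dt=0$ almost surely, and $F$ is continuous. In the remaining case $X$ is piecewise linear with nonzero slope, and continuity is clear.

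For the second claim,

$$\mathbb P(X_{U_i-}=a)=\int_0^1\mathbb P(X_u=a\mid U_i>u)\,du=0,$$

since $\mathbb P(X_u=a)=0$ for almost every $u$.

(b) In the filtration generated by $b$ and the indicator processes in (2),

$$X_t=M_t+\int_0^t\frac{\gamma-X_s}{1-s}\,ds,\qquad M_t=\sigma B_t+\sum_i\beta_i\Big(\mathbf 1\{U_i\le t\}-\int_0^{t\wedge U_i}\frac{ds}{1-s}\Big),$$

where $B$ is a Brownian motion. The process $M$ is an $L^2$ martingale with absolutely continuous bracket $\langle M\rangle$. The drift is absolutely integrable, because $\mathbb E|\gamma-X_s|=O(\sqrt{1-s})$.

The predictable integrands defining $J_n(a)$ are bounded by $1$. They converge to $\mathbf 1\{X_{s-}\le a\}$ whenever $X_{s-}\ne a$, and so for almost every $s$. The Itô isometry and dominated convergence give the claim.

(c) Let $\tau_c^-\le\tau_c^+$ be the first and last minimum times of $X_t+ct$. They are the right and left derivatives of the concave function $c\mapsto\inf_t(X_t+ct)$.

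For almost every $c$, they almost surely coincide and $\operatorname{Leb}\{t:X_t+ct=X_1+c\}=0$. For such $c$, the identity $\mathbb EK=n-\mathbb E\tau$ from Proposition 1 passes to the limit and gives

$$\mathbb E\tau_c^\pm=\mathbb E\operatorname{Leb}\{t:X_t+ct>X_1+c\}.$$

Let $c\downarrow0$ and $c\uparrow0$ through such values. By (a), the right side has the same limit in both cases. Hence $\mathbb E\tau_0^-=\mathbb E\tau_0^+$. ∎

The next lemma is deterministic.

**Lemma 3.** *Let $x^n$ be $n$-step walks, with $n\to\infty$ along some sequence, such that $x^n\to x\in D$ and $S(x^n)\to y\in D$. Suppose that the occupation distribution function $F$ of $x$ is continuous and that $y$ has a unique minimum time. Put $q=V(y)$.*

*(a) We have $1-\tau(y)=F(x(1))$.*

*(b) The map $s\mapsto F(x(s-))$ is a bijection from the jump times of $x$ to those of $q$, and it preserves jump sizes. The path $q$ does not jump at $F(x(1))$.*

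*(c) The function*

$$j(a)=q(F(a))-\sum_s\Delta x(s)\,\mathbf 1\{F(x(s-))=F(a),\ a<x(s-)\}\tag{4}$$

*is càdlàg and satisfies $j\circ A=q$. If no jump of $x$ starts at $a$, then $J_n(a)\to j(a)$.*

*Proof.* Write $y_n=S(x^n)$ and $q_n=Q(x^n)=V(y_n)$. Put $\tau=\tau(y)$ and $m=\inf y$. Let $\tau_n\in[0,1]$ be the first minimum time of $y_n$.

*Convergence of $q_n$.* Choose time changes $\lambda_n$ tending uniformly to the identity, extended by $\lambda_n(t+1)=\lambda_n(t)+1$, such that $\bar y_n\circ\lambda_n\to\bar y$ locally uniformly. Put $\rho_n=\lambda_n^{-1}(\tau_n)$. Then $y(\rho_n)\to m$, so $\rho_n\to\tau$. Uniformly in $u\in\mathbb R$,

$$q_n(\lambda_n(u)-\tau_n)=\bar y\big((u\vee\rho_n)\wedge(\rho_n+1)\big)-m+o(1).$$

The right side tends uniformly to $q(u-\tau)$. This is clear if $y$ is continuous at $\tau$. If $y$ jumps up at $\tau$, it follows because eventually $\rho_n<\tau$. If $y$ jumps down, it follows because eventually $\rho_n\ge\tau$. Thus $q_n\circ\kappa_n\to q$ uniformly, for time changes $\kappa_n$ of $\mathbb R$ tending uniformly to the identity.

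(a) Since $x^n\to x$ almost everywhere and $F$ is continuous, $F_n\to F$ uniformly. Proposition 1 gives $1-\tau_n=F_n(x^n(1))$. Take limits.

(b) Fix $\eta>0$ that is not the absolute size of a jump of $x$ or $q$. For large $n$, the jumps of $x^n$ of absolute size above $\eta$ correspond bijectively to those of $x$, with convergent times, sizes and starting levels. The same holds for $q_n$ and $q$.

The walks $x^n$ and $q_n$ have the same steps. A step of $x^n$ starting at $p_n\to p$ occurs in $q_n$ at a time

$$t_n\in(F_n(p_n-),F_n(p_n)],$$

so $t_n\to F(p)$. Letting $\eta\downarrow0$ proves the bijection. Finally, $q$ does not jump at $1-\tau$, because $\bar y$ is continuous at the integers.

(c) By (b), the sum in (4) has at most one nonzero term, and $j(a)$ equals $q(F(a))$ or $q(F(a)-)$. On each level set of $F$, the function $j$ is a right-continuous step function with at most one jump. At the right end of that level set it equals $q(F(a))$. These facts show that $j$ is càdlàg and that $j\circ A=q$.

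Recall that $J_n(a)=q_n(F_n(a))$. If $q$ is continuous at $F(a)$, this tends to $q(F(a))=j(a)$. Otherwise $F(a)=F(p)$ for a unique jump of $x$, starting at some $p\ne a$. With $t_n$ as in (b), for large $n$ we have $F_n(a)\ge t_n$ exactly when $p<a$. The limit is therefore $q(F(a))$ if $p<a$, and $q(F(a)-)$ if $p>a$. In both cases it is $j(a)$. ∎

**Proof of Theorem A.** By Lemma 2(b), the vector $\mathbf J_n=(J_n(a))_{a\in\mathbb Q}$ converges in probability to $(J(a))_{a\in\mathbb Q}$. This limit is thus a Borel function $\Phi(X)$ of the path.

By Proposition 1, $S(X^n)\overset d=X^n$. Hence the triples $(X^n,\mathbf J_n,S(X^n))$ are tight. Every subsequential limit in law has the form $(x,\Phi(x),y)$, with $x\overset d=y\overset d=X$. Use Skorokhod's representation theorem to make the convergence almost sure.

By Lemma 2, the hypotheses of Lemma 3 hold almost surely, and no jump of $x$ starts at a rational level. So the càdlàg function $j$ in (4) agrees with $\Phi(x)$ on $\mathbb Q$. It is therefore determined by $x$. So are

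$$V(y)=j\circ A\qquad\text{and}\qquad1-\tau(y)=F(x(1)).$$

Consequently $y=S(x)$ for a Borel map $S$ that does not depend on the subsequence, and $S(X)\overset d=X$.

It remains to check that the càdlàg extension of $\Phi(X)$ is a modification of $J$ at irrational levels too. We have shown that $(X,S(X^n))$ converges in law to $(X,S(X))$. So for bounded continuous $f$ and $g$,

$$\mathbb E\big[(f(S(X^n))-g(X))^2\big]\longrightarrow\mathbb E\big[(f(S(X))-g(X))^2\big].$$

By $L^2$ approximation we may take $g=f\circ S$. This shows that $S(X^n)\to S(X)$ in probability.

Now apply Lemma 3(c) along an almost surely convergent subsequence. With Lemma 2(a) and (b), it gives $j(a)=J(a)$ almost surely for every fixed real $a$. ∎

In particular, Lemma 3(b) and formula (4) hold almost surely with $(X,Q,J)$ in place of $(x,q,j)$. This proves the Poisson statement in §1.2.

**Remark 4 (step processes).** If $X$ is a step process, put $K=F(X_1)$ and $Q(t)=\sum_s\Delta X_s\mathbf 1\{R_s\le t\}$, where

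$$R_s=\operatorname{Leb}\{u\le1:X_u<X_{s-}\}+\operatorname{Leb}\{u<s:X_u=X_{s-}\}.$$

For large $n$, the nonzero steps of $X^n$ are exactly the jumps of $X$, and their rescaled ranks converge to the $R_s$. Thus $Q(X^n)\to Q$ and $V(X^n)\to V(X)$ outside a finite set of times. The rescaled indices $K$ and $\tau$ converge as well. Proposition 1 then gives the identity in law.

## 4. Proof of Theorem B(i)

Assume $X$ almost surely has no double points. Local time at $a$ is continuous in time and carried by the visits to $a$, so it vanishes. Hence $\sigma^2=\int L^a\,da=0$. By (2), almost surely for all rational $t\in[0,1]$,

$$X_t=tX_1+\lim_{k\to\infty}\sum_{s:\,|\Delta X_s|>1/k}\Delta X_s\big(\mathbf 1\{s\le t\}-t\big).\tag{5}$$

Choose a Borel set $G\subset D$ of full measure on which paths have no double points, $F$ is continuous, the jumps are square summable, and (3), (4), (5) and Lemma 3(b) hold. We show that $(Q,K)$ is injective on $G$. A Borel inverse then exists by the Lusin–Souslin theorem.

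Let $x,\tilde x\in G$ have the same $(Q,K)$. In particular $x(1)=\tilde x(1)=Q(1)$, and this value is nonzero. Tildes mark the objects attached to $\tilde x$.

Close each path into a loop by adding a jump from $x(1)$ to $0$. Put

$$Q^\circ(t)=Q(t)-x(1)\mathbf 1\{t\ge K\},\qquad J^\circ(a)=J(a)-x(1)\mathbf 1\{a\ge x(1)\}.$$

List the jumps of $Q^\circ$ as having distinct times $t_j$ and sizes $z_j$. By Lemma 3(b), this list also indexes the jumps of both loops, and the two closing jumps have the same index.

Jump $j$ goes from $p_j$ to $e_j=p_j+z_j$ in the first loop, and from $\tilde p_j$ to $\tilde e_j=\tilde p_j+z_j$ in the second. We have $F(p_j)=\tilde F(\tilde p_j)=t_j$. Within each loop, all jump endpoints are distinct.

Write $\theta_j(a)=\theta(p_j,e_j;a)$. Formulas (4) and (3) become

$$J^\circ(a)=Q^\circ(F(a))-\sum_jz_j\mathbf 1\{t_j=F(a),\ a<p_j\}\qquad\text{for every }a,\tag{6}$$

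and $J^\circ=\sum_j\theta_j$ almost everywhere. Since $\int\theta_j\,da=z_j^2/2$,

$$\int J^\circ(a)\,da=\frac12\sum_jz_j^2<\infty.\tag{7}$$

The functions $J^\circ$ and $\theta_j$ are càdlàg. Fatou's lemma therefore gives, for every $a$,

$$\sum_j\theta_j(a)\le J^\circ(a),\qquad\sum_j\theta_j(a-)\le J^\circ(a-).\tag{8}$$

### Step 1. The jump endpoints have the same order in both loops

The set $\{(a,\tilde a):F(a)=\tilde F(\tilde a)\}$ is the union of the rectangles $F^{-1}(t)\times\tilde F^{-1}(t)$, $0\le t\le1$. These may be degenerate, and they are ordered by $t$.

In each rectangle choose a nondecreasing polygonal path from the lower corner to the upper corner, passing through $(p_j,\tilde p_j)$ if $t=t_j$. For $t=0$ and $t=1$, use diagonal rays. The intervals of values of $a+\tilde a$ on the rectangles partition $\mathbb R$. So the union of the chosen paths is a curve

$$\Gamma=\{(a(r),\tilde a(r)):r\in\mathbb R\},\qquad a(r)+\tilde a(r)=r.$$

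Both coordinates are nondecreasing, 1-Lipschitz and onto $\mathbb R$.

Put $r_j=p_j+\tilde p_j$ and $t(r)=F(a(r))=\tilde F(\tilde a(r))$. Define

$$H(r)=Q^\circ(t(r))-\sum_jz_j\mathbf 1\{t_j=t(r),\ r<r_j\},$$

$$\Theta_j(r)=(e_j-a(r))^+\mathbf 1\{r\ge r_j\}+(a(r)-e_j)^+\mathbf 1\{r<r_j\}.$$

Define $\tilde\Theta_j$ likewise. The function $H$ is the same for the two paths.

If $a(r)=p_i$ and $r<r_i$ for some $i$, then (6) gives $H(r)=J^\circ(a(r)-)$, and $\Theta_j(r)=\theta_j(a(r)-)$ for every $j$. Otherwise $H(r)=J^\circ(a(r))$ and $\Theta_j(r)=\theta_j(a(r))$ for every $j$. By (8) and symmetry,

$$\sum_j\Theta_j\le H\quad\text{and}\quad\sum_j\tilde\Theta_j\le H\qquad\text{everywhere}.$$

The first case occurs only on a set that is null for the Stieltjes measure $da(r)$. So (7) gives $\int H\,da=\frac12\sum z_j^2$, and likewise $\int H\,d\tilde a=\frac12\sum z_j^2$. Therefore

$$\sum_j\int\big(\Theta_j\,d\tilde a+\tilde\Theta_j\,da\big)\le\sum_jz_j^2.\tag{9}$$

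We claim that the $j$th integral is at least $z_j^2$, with equality only if $(e_j,\tilde e_j)\in\Gamma$. Suppose $z_j>0$; the other case is symmetric. Let $\rho$ be the first $r\ge r_j$ at which $a(r)=e_j$ or $\tilde a(r)=\tilde e_j$. On $[r_j,\rho]$,

$$\Theta_j\,d\tilde a+\tilde\Theta_j\,da=-d\big[(e_j-a)(\tilde e_j-\tilde a)\big],$$

and this integrates to $z_j^2$. If, say, $a(\rho)=e_j$, the rest of the integral is $\int_\rho^\infty(\tilde e_j-\tilde a)^+\,da\ge0$. It vanishes only if $a$ stays at $e_j$ until $\tilde a$ reaches $\tilde e_j$. This proves the claim.

By (9), equality holds for every $j$. Thus all the points $(p_j,\tilde p_j)$ and $(e_j,\tilde e_j)$ lie on $\Gamma$. Call the two coordinates of such a point *partners*. We have proved:

> The partner correspondence between jump endpoints preserves order, and partners $u,\tilde u$ satisfy $F(u)=\tilde F(\tilde u)$.

### Step 2. The correspondence extends to the ranges

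Let $R=\{x(s),x(s-):0\le s\le1\}$. This compact set is the support of $dF$. Since there are no double points, the rule

$$T(x(s))=T(x(s-))=s$$

defines a map $T:R\to[0,1]$. Its graph is closed, so it is continuous.

Fix $t\in(0,1)$, and suppose $\tilde F^{-1}(t)=[b_1,b_2]$ with $b_1<b_2$. The second loop can change sides of the gap $(b_1,b_2)$ only by jumping across it. So the number of its jumps across the gap is finite and even.

**The set $F^{-1}(t)$ is also a nondegenerate interval.** Suppose instead that $F^{-1}(t)=\{a\}$. Then $R$ accumulates at $a$ from both sides. The first loop touches $a$ only at the time $s=T(a)$, and it visits levels near $a$ only at times near $s$.

By Step 1, a jump with no endpoint at $a$ crosses $a$ exactly when the corresponding jump of the second loop crosses the gap. There are finitely many such jumps. Hence the first loop stays on one side of $a$ just before $s$, and on one side just after $s$, with time read modulo $1$.

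If the loop jumps at $s$, only one of these two pieces comes near $a$. This contradicts accumulation from both sides. So the loop is continuous at $s$, no jump has an endpoint at $a$, and the two pieces lie on opposite sides of $a$.

The loop thus changes sides exactly once without jumping. It must therefore jump across $a$ an odd number of times. This contradicts the even count for the second loop.

**Partners lie at matching ends of the gaps.** Write $F^{-1}(t)=[a_1,a_2]$. Call a jump endpoint *mismatched* if it equals $a_i$ and its partner equals $b_{3-i}$. Every other endpoint lies on the same side of the gap as its partner.

Both loops cross their gaps an even number of times, so the number of mismatched endpoints is even. It is at most two, and two would violate preservation of order. So there are none.

By symmetry, $F$ and $\tilde F$ are flat at exactly the same heights. There is therefore an increasing bijection $h:R\to\tilde R$ with $\tilde F\circ h=F$, which sends the two ends of each gap to the corresponding ends. It is a homeomorphism, and it carries $dF$ to $d\tilde F$. By the above, $h(p_j)=\tilde p_j$ and $h(e_j)=\tilde e_j$ for every $j$.

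### Step 3. The time parametrizations agree

The only nontrivial fibres of $T$ are the endpoint pairs of the jumps of $x$, the closing jump excluded. The same holds for $\tilde T$. Both are continuous surjections from compact sets onto $[0,1]$, hence quotient maps. So $h$ induces a homeomorphism $g$ of $[0,1]$ with

$$g\circ T=\tilde T\circ h.$$

The maps $T$ and $\tilde T$ carry the occupation measures to Lebesgue measure, so $g$ preserves Lebesgue measure. The closing jump gives $h(x(1))=\tilde x(1)$, so $g(1)=1$. Hence $g$ is the identity.

Thus $x$ and $\tilde x$ have the same jumps at the same times, and the same terminal value. By (5), $x=\tilde x$. ∎

## 5. Proof of Theorem B(ii)

Part (i) gives (b)⇒(a). We prove (c)⇒(b) and (a)⇒(c).

Let $r\ge0$ be the density of $\int_0^\infty e^{-t}\mathbb P(X_t\in\cdot)\,dt$. Its Fourier transform is $1/(1+\Psi)$. Since $r$ is nonnegative, it lies in $L^2$ exactly when its even part does. By Plancherel's theorem,

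$$\int\frac{d\xi}{|1+\Psi|^2}<\infty\iff r\in L^2\iff\int\Big(\operatorname{Re}\frac1{1+\Psi}\Big)^2d\xi<\infty.\tag{10}$$

### 5.1 Proof of (c)⇒(b)

A monotone Lévy process with densities is strictly monotone, so it has no double points.

Suppose the integrals in (10) diverge. We use the following case of a theorem of Khoshnevisan and Xiao [9, Theorem 1.1, with $N=2$ and the set $\{0\}$]: if the last integral in (10) diverges, then the ranges $R_1,R_2$ of two independent copies of $X$ satisfy $\operatorname{Leb}(R_1+R_2)=0$ almost surely.

Each $R_i$ is contained in $R_1+R_2$, so it too is null. Adjoining left limits adds only countably many points to each range. The sum of the enlarged ranges is therefore still null.

Fix rationals $0<u<v<1$. The process reversed from time $u$ and the process restarted at time $v$ are independent copies of initial pieces of $X$. A double point at times $s<u$ and $t>v$ would put $-(X_v-X_u)$ in the sum of their enlarged ranges. But $X_v-X_u$ is independent of these ranges and has a density, so this has probability zero. A union over $u,v$ proves (b).

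### 5.2 Proof of (a)⇒(c)

Suppose $X$ is not monotone and $r\in L^2$. Let $P$ be its law on $D$. We show that every Borel set of full $P$-measure contains two distinct paths with the same $(Q,K)$.

The two paths differ by exchanging two segments between interlaced double points, as in the block switches of Diaconis and Freedman [6]. The main point is to keep both paths outside a prescribed null set.

**The measure on pairs of paths.** Let $I=[\frac1{10},\frac15]$. A *piece* is a pair $(\ell,\omega)\in I\times D$, regarded as the path $\omega$ run for time $\ell$. Its displacement is $\zeta=\omega(\ell)$.

Give pieces the finite measure $\Pi=d\ell\otimes P$. If $p_t$ denotes the density of $X_t$, the displacement has density $v=\int_Ip_t\,dt$ under $\Pi$. Disintegrate $\Pi=\int\Pi_z\,dz$, where $\Pi_z$ has mass $v(z)$ and is carried by $\{\zeta=z\}$.

On four pieces numbered $0,1,2,3$ and a further path $\omega_4$, define

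$$\mu=\int_{\mathbb R}\Pi\otimes\Pi_z\otimes\Pi_{-z}\otimes\Pi_z\otimes P\;dz.$$

Let $C$ be the concatenation in the order $0,1,2,3,4$, stopped at time $1$. Let $C^*$ be the concatenation in the order $0,3,2,1,4$. By symmetry, $C$ and $C^*$ have the same image measure under $\mu$.

Each piece starts at the same level in $C$ as in $C^*$. So the two paths have the same occupation measure, the same terminal value, and the same multiset of jumps, including their starting levels.

The paths are nevertheless distinct $\mu$-almost everywhere. Indeed, $(\omega(\frac1{20}),\zeta)$ has a joint density under $\Pi$. So $\omega(\frac1{20})$ has no atoms under $\Pi_z$ for almost every $z$, and $\omega_1(\frac1{20})\ne\omega_3(\frac1{20})$ almost everywhere.

**The measure $\mu$ is nonzero.** Since $X$ has densities, it has a Gaussian component or an infinite Lévy measure. By the support theorem [14, Theorem 24.10], $X_t$ then has support $\mathbb R$ unless $X$ has finite variation and jumps of only one sign. In that case the support is a half-line starting at $t$ times the drift and extending in the direction of the jumps. As $X$ is not monotone, $0$ lies in the interior of the support in all cases.

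The convolution $v=p_{1/10}*\int_0^{1/10}p_t\,dt$ of two nonnegative integrable functions is lower semicontinuous. So $\{v>0\}$ is open, and it is dense in a neighbourhood of $0$. It therefore meets its reflection in a nonempty open set. Hence $\int v(z)^2v(-z)\,dz>0$, and $\mu\ne0$.

**A moment bound.** This is the usual estimate for intersection local times; compare [11]. Put $\delta_\varepsilon=(2\varepsilon)^{-1}\mathbf 1_{[-\varepsilon,\varepsilon]}$ and

$$Y_\varepsilon(c)=\int_0^c\!\int_c^1\delta_\varepsilon(X_t-X_s)\,dt\,ds.$$

The function $u=\int_0^1p_t\,dt$ is bounded by a constant multiple of $r$, so $u\in L^2$. The measure $\int_{[0,1]^4}\mathbb P((X_{s_1},\dots,X_{s_4})\in\cdot)\,ds$ has density at most

$$g(y)=\sum_{\pi\in\mathfrak S_4}u(y_{\pi(1)})\prod_{i=2}^4u(y_{\pi(i)}-y_{\pi(i-1)}),\qquad\|g\|_2\le24\|u\|_2^4.$$

Split $X_t-X_s$ at time $c$ and reverse time before $c$. Young's convolution inequality gives

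$$\mathbb EY_\varepsilon(c)^4\le\iint g(y)g(y')\prod_{i=1}^4\delta_\varepsilon(y_i+y_i')\,dy\,dy'\le\|g\|_2^2.$$

Write $s_k=\ell_0+\dots+\ell_{k-1}$ and

$$W_\varepsilon=\int_{I^4}\delta_\varepsilon(X_{s_3}-X_{s_1})\,\delta_\varepsilon(X_{s_4}-X_{s_2})\,d\ell_0\cdots d\ell_3.$$

Since $s_1\le\frac15\le s_3$ and $s_2\le\frac25\le s_4$, we have $W_\varepsilon\le Y_\varepsilon(\frac15)Y_\varepsilon(\frac25)$. By Cauchy–Schwarz,

$$\mathbb EW_\varepsilon^2\le\|g\|_2^2\qquad\text{for all }\varepsilon>0.\tag{11}$$

**The image of $\mu$ under $C$ is absolutely continuous with respect to $P$.** Define

$$\mu_\varepsilon=\delta_\varepsilon(\zeta_1+\zeta_2)\,\delta_\varepsilon(\zeta_2+\zeta_3)\cdot(\Pi^{\otimes4}\otimes P).$$

For a measurable rectangle $E=E_0\times\dots\times E_4$, put $f_i(z)=\Pi_z(E_i)$ for $i=1,2,3$. Then

$$\mu_\varepsilon(E)=\Pi(E_0)P(E_4)\int f_2(-z)\,(\delta_\varepsilon*f_1)(z)\,(\delta_\varepsilon*f_3)(z)\,dz.$$

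Lebesgue's differentiation theorem and Fatou's lemma give $\mu(E)\le\liminf_{\varepsilon\to0}\mu_\varepsilon(E)$. The same inequality follows for countable disjoint unions of rectangles.

Give paths the $L^1[0,1]$ metric, and give pieces the separable metric

$$|\ell-\ell'|+|\zeta-\zeta'|+\|\omega-\omega'\|_1.$$

Then $C$ is a continuous map into $L^1$. For an open set $O\subset L^1$, the set $\{C\in O\}$ is open, hence a countable disjoint union of measurable rectangles.

Under $\Pi^{\otimes4}\otimes P$, given the lengths, $C$ has law $P$. So (11) yields

$$\mu(C\in O)\le\liminf_{\varepsilon\to0}\mathbb E\big[W_\varepsilon\mathbf 1\{X\in O\}\big]\le\|g\|_2\,\mathbb P(X\in O)^{1/2}.$$

The space $D$ embeds as a Borel subset of $L^1$ with the same Borel sets, and $C\in D$ almost everywhere. Outer regularity of $P$ now gives absolute continuity.

**Conclusion.** Suppose $X$ were recoverable. There would be a Borel set $G$ of full $P$-measure on which $(Q,K)$ is injective, $J$ is càdlàg, and (3) holds.

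By absolute continuity, both $C$ and $C^*$ lie in $G$, $\mu$-almost everywhere. The right side of (3) is the same for the two paths. By right-continuity they have the same $J$, and hence the same $(Q,K)$. But $C\ne C^*$ almost everywhere and $\mu\ne0$. This contradicts injectivity on $G$. ∎
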